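\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theointro}{Theorem}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\deq}{\ \dot{=}\ }

\title{Torres formula and long Dehn fillings for the $L^2$-Alexander torsions}
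\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove all assumptions from Ben Aribi's Torres formula for the $L^2$-Alexander torsions. We then prove that the full $L^2$-Alexander torsion of a $3$-manifold is the limit of those of its Dehn fillings, as the slopes move away from one exceptional slope on each torus. For the Whitehead link and the twist knots, this answers a question of Ben Aribi.
\end{abstract}

\maketitle

\section{Introduction}

How much of a link invariant can be recovered after one component has been filled in? For the Alexander polynomial, the formula of Torres \cite{Tor} says that a filling sees one specialization of the polynomial. Silver and Williams \cite{SW} showed that Mahler measures converge along longer and longer fillings, as hyperbolic volumes do. In this article we study both phenomena for the $L^2$-Alexander torsions $T^{(2)}(M,\phi,\gamma)(t)$ of Dubois, Friedl and L\"uck \cite{DFL}.

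Let $L=L_1\cup\ldots\cup L_c$ be a link, $L'=L\setminus L_c$, and $Q\colon G_L\to G_{L'}$ the epimorphism between their groups. The main theorem of Ben Aribi \cite[Theorem 4.4]{BA} compares the torsions of $L$ and $L'$ under three assumptions: the longitude $\lambda$ of $L_c$ has an image of infinite order, and the chain complex of $L$ is weakly acyclic and of determinant class. Our first result, whose proof is short, needs none of them.

\begin{theointro}[Theorem \ref{thm torres} and Corollary \ref{cor torres}]
Let $\ell=\sum_{i<c}\mathrm{lk}(L_i,L_c)n_i$. For every admissible $\gamma\colon G_{L'}\to G$ and all $t>0$,
$$T^{(2)}_{L,(n_1,\ldots,n_{c-1},0)}(\gamma\circ Q)(t)\deq\varepsilon\cdot\max(1,t)^{|\ell|}\cdot T^{(2)}_{L',(n_1,\ldots,n_{c-1})}(\gamma)(t),$$
where $\varepsilon=1$ if $\gamma(Q(\lambda))$ has infinite order and $\varepsilon=0$ otherwise.
\end{theointro}

Even in this form, the formula and its analogues for other slopes only reach torsions of $L$ whose coefficients factor through a filling. They miss the \emph{full} torsion $T^{(2)}(M,\phi)=T^{(2)}(M,\phi,id)$, which is the one that detects the volume and the Thurston norm \cite{LS,Liu}. Our Main Theorem recovers the full torsion from the fillings. We write $\Delta(r,r')$ for the geometric intersection number of two slopes.

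\begin{maintheo}[Theorem \ref{thm hyp} and Section \ref{sec:jsj}]
Let $M$ be a compact connected oriented irreducible $3$-manifold with toroidal boundary which is not Seifert-fibered. Let $\phi\colon\pi_1(M)\to\Z$ vanish on the boundary tori $T_1,\ldots,T_d$. There is a slope $c_i$ on each $T_i$ with the following property. If $M_n$ is obtained by filling the $T_i$ along slopes $r_{n,i}$ with $\Delta(r_{n,i},c_i)\to\infty$ for all $i$, then, for suitable representatives modulo monomials,
$$T^{(2)}(M_n,\phi)(t)\underset{n\to\infty}{\longrightarrow}T^{(2)}(M,\phi)(t)$$
uniformly on compact subsets of $\R_{>0}$.
\end{maintheo}

The assumption on $\phi$ is forced, because a class that extends over two different fillings of a torus vanishes on that torus. The torsions of Seifert-fibered manifolds are known explicitly \cite{Her}. We do not know whether the exceptional slopes $c_i$ are really needed (Question \ref{question}). They are harmless in the following case, which settles \cite[Question 4.7]{BA}.

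\begin{theointro}[Theorem \ref{thm twist}]
Let $L$ be the Whitehead link and $Q_n$ the epimorphism from its group to the group of the twist knot $K_n$. Then $T^{(2)}_{L,(1,0)}(Q_n)(t)\to T^{(2)}_{L,(1,0)}(t)$ as $|n|\to\infty$, for every $t>0$.
\end{theointro}

For hyperbolic $M$, the case $t=1$ of the Main Theorem is Thurston's convergence of volumes. For $t\neq1$, as far as we know, only the inequality $\limsup\leqslant$ was available, by semicontinuity of the Fuglede--Kadison determinant (see \cite[Section 3]{Liu} and \cite[Section 9]{L18}). Determinants converge along quotients for matrices that are invertible over $\ell^1$ \cite{Den}, but this can fail without invertibility, even over the Heisenberg group \cite{Kam}. Related work on Dehn fillings concerns leading coefficients \cite{BFH} and $L^2$-Betti numbers \cite{PS}.

Our proof cuts $M$ along a surface dual to $\phi$, which turns the torsion into a determinant $\det(R_--tR_+)$. We use harmonic forms on the sphere at infinity to show that the pair $(R_-,R_+)$ is irreducible in a suitable sense. We deduce that the logarithmic derivatives in $t$ converge, and we integrate from $t=1$. That irreducibility should imply continuity is an idea from the theory of Lyapunov exponents \cite{FK}. We also borrow the resolvent recursion on a tree from \cite{AAT} and the use of doubly stochastic identities to bound dimensions from \cite{Gur}. The end of Section \ref{sec:sphere} is in the spirit of \cite{CS}.

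Section \ref{sec:prel} collects the results we quote, and Section \ref{sec:torres} proves the Torres formula. Sections \ref{sec:cut} to \ref{sec:conv} treat long fillings of hyperbolic manifolds. Section \ref{sec:appl} deals with general manifolds and twist knots.

\section{Preliminaries}\label{sec:prel}

\subsection{$L^2$-Alexander torsions}

We keep the notation of \cite[Section 2]{BA}. Thus $(M,\phi,\gamma)$ is admissible if $\phi$ factors through $\gamma$, the torsion is $0$ unless the complex is weakly acyclic and of determinant class, and $\dot{=}$ is equality up to a factor $t^m$. We use three facts.
\begin{itemize}
\item[(T1)] If $M$ is irreducible, with infinite group and empty or toroidal boundary, then $T^{(2)}(M,\phi)(t)>0$ for all $t$ \cite{Liu,L18}.
\item[(T2)] If $M$ is hyperbolic, then $T^{(2)}(M,\phi)(1)=\exp(\mathrm{vol}(M)/6\pi)$ \cite{LS}.
\item[(T3)] If two terms of a based short exact sequence of complexes are weakly acyclic and of determinant class, so is the third, and the torsions multiply. The torsion of the cone of a weak homology equivalence between complexes of determinant class is the alternating product of the determinants of the maps in homology, times a constant depending only on the two complexes \cite[Theorem 3.35]{L02}.
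\end{itemize}

\subsection{Affiliated operators}

All operators between Hilbert $\NN(G)$-modules are equivariant. We write $\tr$ for the unnormalized trace and $\|Y\|_2^2=\tr(Y^*Y)$. Closed densely defined operators between finitely generated modules are called \emph{affiliated} \cite[Chapter 8]{L02}. They can be added and composed, and their domains meet every closed submodule densely. An injective one between modules of equal dimension is invertible. A matrix with entries in $\ell^2(G)$ defines an affiliated operator, which we call \emph{square-integrable}. The product of two such operators is integrable and is computed by convolution. An operator is \emph{real} if it commutes with complex conjugation.

\subsection{Kleinian groups and Dehn fillings}

Let $M$ be hyperbolic of finite volume, with group $\Gamma\subset PSL_2(\C)$. Sufficiently long fillings of $M$ are hyperbolic, their cores are geodesics, and their volumes tend to $\mathrm{vol}(M)$ \cite{Thu}. A finitely generated subgroup of $\Gamma$ is geometrically finite or a virtual fibre group, and an embedded essential surface is geometrically finite unless it cuts $M$ into $I$-bundles (see \cite{Bon,Can} and \cite[Chapter 4]{AFW}). The limit set of a geometrically finite group is $S^2$ or has measure zero.

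Geometrically finite subgroups $H$ are relatively quasiconvex \cite{Hru}, so the following result applies to them.

\begin{theorem}[{\cite[Propositions 4.6 and 4.7]{GM}}]\label{thm GM}
Let $g\in\Gamma\setminus H$. There is a finite set $S$ of nontrivial peripheral elements with the following property. Let $Q$ be the quotient map of a filling whose kernels $K_i\subset\pi_1(T_i)$ avoid $S$. Suppose that for each maximal parabolic subgroup $J$ of $H$, conjugated into $\pi_1(T_i)$, we have $J\cap K_i=1$, and $Js\cap K_i=\emptyset$ for all $s\in(S\cap\pi_1(T_i))\setminus J$. Then $Q$ is injective on $H$ and $Q(g)\notin Q(H)$.
\end{theorem}

\section{The Torres formula without assumptions}\label{sec:torres}

Let $M'$ be obtained from a compact connected oriented $3$-manifold $M$ by filling one boundary torus. Let $Q\colon\pi_1(M)\to\pi_1(M')$ be the quotient map and $z\in\pi_1(M')$ the class of the core.

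\begin{theorem}\label{thm torres}
For every admissible triple $(M',\phi,\gamma)$ and all $t>0$,
$$T^{(2)}(M,\phi\circ Q,\gamma\circ Q)(t)\deq\varepsilon\cdot\max(1,t)^{|\phi(z)|}\cdot T^{(2)}(M',\phi,\gamma)(t),$$
where $\varepsilon=1$ if $\gamma(z)$ has infinite order and $\varepsilon=0$ otherwise.
\end{theorem}

\begin{proof}
The complex of the pair $(M',M)$ has one $3$-cell and one $2$-cell, with differential $1-t^{\phi(z)}\gamma(z)$. If $\gamma(z)$ has infinite order, this operator is injective with determinant $\max(1,t^{\phi(z)})$. By (T3), at each $t$ either both torsions vanish, or neither does and the formula holds.

If $\gamma(z)$ has finite order $m$, then $\phi(z)=0$ and $b_3^{(2)}(M',M)=1/m$. Suppose that the complex of $M$ is weakly acyclic at $t$. Then $b_3^{(2)}(M')=1/m$. Hence $M'$ is closed, and some nonzero vector of $\ell^2(G)$ is multiplied by a positive scalar under each element of the image of $\gamma$. This image is therefore finite. But then $\phi=0$ and $b^{(2)}_0(M)>0$, a contradiction.
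\end{proof}

\begin{corollary}\label{cor torres}
The formula for links stated in the introduction holds. If $L'$ is non-split, then $T^{(2)}_{L,(n_1,\ldots,n_{c-1},0)}(Q)$ is identically zero when $L_c$ is null-homotopic in the exterior of $L'$, and everywhere positive otherwise.
\end{corollary}

\begin{proof}
Here $z=Q(\lambda)$ and $\phi(z)=\ell$. The second statement follows from (T1), since link groups are torsion-free.
\end{proof}

\section{Long fillings of hyperbolic manifolds}\label{sec:cut}

\subsection{Statement}

Until the end of Section \ref{sec:conv}, $M$ is hyperbolic with group $\Gamma$, and $\phi\neq0$ vanishes on $T_1,\ldots,T_d$, where $d\geqslant1$. Choose an oriented surface $\Sigma$ dual to $\phi$ and disjoint from the $T_i$. After compressing it and discarding inessential components, all its components are essential and have negative Euler characteristic. They are geometrically finite because they miss $T_1$. Let $N$ be $M$ cut along $\Sigma$, and put
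$$h=-\chi(\Sigma)=-\chi(N).$$
We call a slope on $T_i$ \emph{accidental} if a nonzero multiple of it is freely homotopic to a loop in $\Sigma$.

\begin{lemma}\label{lem one slope}
Each $T_i$ has at most one accidental slope.
\end{lemma}

\begin{proof}
Consider the cover $\mathbb{H}^3/\pi_1(T_i)\cong T_i\times\R$. An accidental slope gives a component of the preimage of $\Sigma$ which is a properly embedded open annulus missing the cusp. Both its ends leave through the other end of the cover. So it meets every transverse level torus far out in that end in a family of curves, one of which has the given slope. Two different slopes would give two disjoint annuli, hence disjoint curves of different slopes on a torus.
\end{proof}

Let $M_n$ be the filling along slopes $r_{n,i}$, let $G_n$ be its group, and let $Q_n\colon\Gamma\to G_n$ be the quotient map. We put $G_\infty=\Gamma$ and $Q_\infty=id$. All torsions of $M$ are computed with the cells and lifts fixed in Section \ref{sec:tree}, which do not depend on $n$.

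\begin{theorem}\label{thm hyp}
Assume that for each $i$ the slopes $r_{n,i}$ eventually leave every finite set, and that $\Delta(r_{n,i},c_i)\to\infty$ if $T_i$ has an accidental slope $c_i$. Then $T^{(2)}(M,\phi,Q_n)\deq T^{(2)}(M_n,\phi)$ for large $n$, and
$$T^{(2)}(M,\phi,Q_n)(t)\longrightarrow T^{(2)}(M,\phi)(t)$$
uniformly on compact subsets of $\R_{>0}$.
\end{theorem}

We discard finitely many $n$, so that $M_n$ is hyperbolic with geodesic cores. The first assertion then follows from Theorem \ref{thm torres}. By (T1) all these torsions are positive, and by (T2) they converge at $t=1$. The remaining steps are as follows.
\begin{enumerate}
\item We write the torsion as $\det(R_--tR_+)$, up to a constant (Section \ref{sec:tree}).
\item We prove that the pair $(R_-,R_+)$ is asymptotically irreducible (Section \ref{sec:sphere}).
\item We deduce that a certain resolvent lives on a single scale (Section \ref{sec:scale}).
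\item We deduce that the logarithmic derivatives converge (Section \ref{sec:deriv}).
\end{enumerate}

\subsection{The dual tree}\label{sec:tree}

For $n\leqslant\infty$, the preimage of $\Sigma$ in the universal cover of $M_n$ (with $M_\infty=M$) has a dual tree $\mathcal T_n$. Each edge $e$ is directed from a vertex $e_-$ to a vertex $e_+$ by the co-orientation of $\Sigma$. In the $G_n$-cover of $M$, a vertex $v$ corresponds to a component $N_v$ of the preimage of $N$, and an edge $e$ to a component $\Sigma_e$ of the preimage of $\Sigma$.

Take a CW-structure on $M=N\cup(\Sigma\times[0,1])$ which is a product on the second piece. Let $\VV_v$ and $\EE_e$ be the spaces of harmonic $\ell^2$ $1$-cochains on $N_v$ and $\Sigma_e$. Their sums
$$\VV=\bigoplus_v\VV_v,\qquad\EE=\bigoplus_e\EE_e$$
are Hilbert $\NN(G_n)$-modules. Define $R_\pm\colon\VV\to\EE$ by letting $(R_\pm x)_e$ be the harmonic part of the restriction of $x_{e_\pm}$ to $\Sigma_e$. These operators are real and bounded uniformly in $n$. We usually omit $n$ from the notation.

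\begin{lemma}\label{lem det}
For all $n\leqslant\infty$ we have $\dim\VV=\dim\EE=h$, and $R_--\zeta R_+$ is injective with dense image for all $\zeta\in\C^*$. There are constants $C_n>0$ with
$$T^{(2)}(M,\phi,Q_n)(t)=C_n\det{}_{\NN(G_n)}(R_--tR_+).$$
\end{lemma}

\begin{proof}
Choose an integer height on the vertices which increases by $1$ along each edge. Lift the cells of $N$ at height $0$, and the other cells to edges starting at height $0$. With the appropriate co-orientation, the twisted cochain complex of $M$ is the cone of $i_-^*-t\,i_+^*\colon C^*(N)\to C^*(\Sigma)$, where $i_\pm$ are the two inclusions and the coefficients are the untwisted $\ell^2(G_n)$. The cone is weakly acyclic, so this map is a weak homology equivalence. The components of $\Sigma$ have infinite image in $G_n$ for large $n$. So the cohomology of $\Sigma$, and hence that of $N$, is concentrated in degree $1$ and has dimension $h$. Both complexes are of determinant class since $G_n$ is residually finite \cite[Theorem 13.3]{L02}, and (T3) gives the formula. Finally, multiplying by $(\zeta/|\zeta|)^{\mathrm{height}}$ shows that $R_--\zeta R_+$ is unitarily equivalent to $R_--|\zeta|R_+$.
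\end{proof}

An operator on $\EE$ is \emph{diagonal} if it preserves every $\EE_e$. We write $E(Y)$ for the diagonal part of $Y$, so that $\tr(DY)=\tr(D\,E(Y))$ for diagonal $D$.

\subsection{Passing to the limit}

Let $\Gamma_v$ and $\Gamma_e$ denote the stabilizers in $\mathcal T_\infty$. We call two edges $e,e'$ \emph{independent} if $\langle\Gamma_e,\Gamma_{e'}\rangle$ is their free product, is geometrically finite, and has all its parabolic subgroups conjugate into the factors.

\begin{lemma}\label{lem sep}
Let $H=\Gamma_e$, or $H=\Gamma_e*\Gamma_{e'}$ with $e,e'$ independent, and let $g\notin H$. For large $n$, the map $Q_n$ is injective on $H$ and $Q_n(g)\notin Q_n(H)$.
\end{lemma}

\begin{proof}
A parabolic subgroup $J$ of $H$ at a filled torus $T_i$ consists of multiples of $c_i$. If $r_{n,i}^m\in Js$, then $|m|\Delta(r_{n,i},c_i)=\Delta(s,c_i)$. For $s$ in a finite set and $n$ large this forces $m=0$ and $s\in J$. So Theorem \ref{thm GM} applies.
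\end{proof}

Given a sequence of indices tending to $\infty$ in $\N\cup\{\infty\}$, let $\mathcal M$ be a tracial ultraproduct of the corresponding algebras $\NN(G_n)$. Each $g\neq1$ survives in $G_n$ for large $n$, so $\NN(\Gamma)\subset\mathcal M$. We say that a bounded sequence of matrices $Y_n$ over $\NN(G_n)$ \emph{converges} to $Y_\infty$ if it represents $Y_\infty$ in every such ultraproduct. For self-adjoint matrices this implies weak convergence of the spectral measures.

If $Y_n$ converges to $Y_\infty$ and $\dim\ker Y_n=\dim\ker Y_\infty$, then the projections onto the kernels converge. Indeed, they represent a subprojection of the projection onto $\ker Y_\infty$ with the same trace. Applying this to the Laplacians of $N$ and $\Sigma$, we see that the projections onto $\VV$ and $\EE$ converge, and so do $R_\pm$.

\section{Harmonic forms on the sphere at infinity}\label{sec:sphere}

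This section proves the following irreducibility statement. Note that $t$ does not appear in it.

\begin{proposition}\label{prop irred}
Let $n_i\to\infty$ in $\N\cup\{\infty\}$. Over $G_{n_i}$, let $p_i$ be a projection on $\VV$ and $q_i$ a real diagonal projection on $\EE$. Assume that
$$\|(1-q_i)R_\pm p_i\|_2\to0\qquad\text{and}\qquad\liminf\,(\tr p_i-\tr q_i)\geqslant0.$$
Then $\tr q_i$ has no accumulation point in the open interval $(0,h)$.
\end{proposition}

\subsection{Domains of discontinuity}

We work with $n=\infty$, and extend $\Sigma$ and $N$ into the cusps. For a vertex or edge $\nu$, let $\Omega_\nu\subset S^2$ be the domain of discontinuity of $\Gamma_\nu$. The sets $\Sigma_e$ and $N_v$ are cocompact modulo cusps, so they accumulate exactly on the limit sets of their stabilizers. Each edge $e$ has two orientations $\vec e$ and $-\vec e$. Let $D_{\vec e}$ be the part of $\Omega_e$ on the side of $\Sigma_e$ towards which $\vec e$ points. A point of $\Omega_v$ has a neighbourhood missing $N_v$, so it lies beyond exactly one adjacent $\Sigma_e$. Thus
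\begin{equation}\label{eq partition}
\Omega_e=D_{\vec e}\sqcup D_{-\vec e},\qquad\Omega_v=\bigsqcup_{\vec e\text{ leaving }v}D_{\vec e}.
\end{equation}
We use the structure of geometrically finite surface groups \cite{Mar,Thu}. The components of $D_{\vec e}$ are simply connected, and $D_{\vec e}/\Gamma_e$ is a hyperbolic surface of finite area, obtained from $\Sigma_e/\Gamma_e$ by removing finitely many disjoint essential simple closed curves. In particular $\Omega_v\neq\emptyset$. So $\Gamma_v$ is geometrically finite too, and every $\Omega_\nu$ has full measure.

The $L^2$-norm of $1$-forms on $S^2$ is conformally invariant. The space of $L^2$-forms is $\HH\oplus*\HH$, where $\HH$ consists of the exact forms $u=dw$. Since $\Gamma_\nu$ acts freely and properly on a set of full measure, this space is a multiple of $\ell^2(\Gamma_\nu)$. Put
$$\HH^0_\nu=\overline{dC_c^\infty(\Omega_\nu)},\qquad\cS_\nu=\HH\ominus\HH_\nu^0.$$
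So $\cS_\nu$ consists of the exact forms that are harmonic on $\Omega_\nu$, and $\cS_e\subset\cS_v$ when $e$ is adjacent to $v$. Let $\mathrm{pr}_e$ be the projection onto $\cS_e$, and let $\BB_{\vec e}$ be the space of harmonic $L^2$-forms on $D_{\vec e}$.

Harmonic $L^2$-forms on the hyperbolic plane have dimension $1/2\pi$ per unit area, and those on $\Omega_\nu$ make up $\cS_\nu\oplus*\cS_\nu$. By Gauss--Bonnet and \eqref{eq partition}, the dimensions over the stabilizers are
\begin{equation}\label{eq dim}
\dim\BB_{\vec e}=\dim\cS_e=-\chi(\Sigma_e/\Gamma_e)=\dim\EE_e,\qquad\dim\cS_v=-\chi(N_v/\Gamma_v)=\dim\VV_v.
\end{equation}

\subsection{Comparison with cellular cochains}

For $u=dw\in\HH$, let $\tilde w$ be the Poisson extension of $w$ to $\mathbb H^3$. Its differences along $1$-cells form a cellular cocycle, each value of which is a continuous functional of $u$. For $u\in\cS_\nu$, restrict this cocycle to $N_v$ or $\Sigma_e$ and, when it is square-summable, take its harmonic part. This defines real square-integrable operators $\Phi_v\colon\cS_v\to\VV_v$ and $\Phi_e\colon\cS_e\to\EE_e$.

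\begin{lemma}\label{lem model}
\begin{enumerate}
\item Each $\Phi_\nu$ is invertible as an affiliated operator.
\item If $u\in\HH^0_e$ and its cocycle is square-summable on $\Sigma_e$, then the harmonic part of this cocycle is zero.
\item The restriction map $j_{\vec e}\colon\cS_e\to\BB_{\vec e}$ is injective with dense image.
\item If $\vec e$ leaves $v$ and $u\in\cS_v$, then $u=\mathrm{pr}_eu$ on $D_{\vec e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts. First, matrix coefficients of $\Gamma_\nu$ on $\HH$ vanish at infinity. Second, on a connected graph with a free cocompact action of a non-amenable group, a function vanishing at infinity has $\ell^2$-norm at most a constant times that of its coboundary. For finitely supported functions this is non-amenability, and the general case follows by truncation.

For $o\in\mathbb H^3$ and $z\in\Omega_\nu$, the functional $u\mapsto w(z)-\tilde w(o)$ is continuous on $\cS_\nu$ and depends continuously on $z$. Hence, for $u\in\cS_\nu$,
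\begin{equation}\label{eq decay}
w(gz)-\tilde w(go)\to0\quad\text{as }g\to\infty\text{ in }\Gamma_\nu,
\end{equation}
uniformly for $z$ in compact subsets of $\Omega_\nu$. By \eqref{eq dim}, only injectivity has to be proved in (1) and (3). It suffices to test it on forms whose cocycle is square-summable.

(1) If $\Phi_\nu u=0$, the cocycle is the coboundary of an $\ell^2$-function. After adding a constant to $w$, we have $\tilde w(go)\to0$ for a $0$-cell $o$, so $w(gz)\to0$ by \eqref{eq decay}. Identify a component of $\Omega_\nu$ with the unit disc. There $w$ is harmonic with finite Dirichlet integral, so it is the Poisson integral of its radial limits. Almost every radius keeps returning to a fixed compact part of the quotient surface, which has finite area. So the radial limits vanish almost everywhere, and $u=0$.

(2) The limit set of $\Gamma_e$ is a nondegenerate continuum, so it has positive capacity. By the Poincar\'e inequality, $dw\mapsto\tilde w(o)$ extends continuously from $dC_c^\infty(\Omega_e)$ to $\HH^0_e$. With this normalization of $w$, the first fact shows that $\tilde w$ vanishes at infinity on the $0$-cells of $\Sigma_e$. By the second fact it is square-summable there.

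(3) Suppose $j_{\vec e}u=0$, so that $w$ equals a constant $w_D$ on each component $D$ of $D_{\vec e}$. By \eqref{eq decay}, $\tilde w(go)\to w_D$ as $g\to\infty$ in the stabilizer of $D$. Components that are adjacent across a removed curve have stabilizers with infinite intersection. So all the $w_D$ are equal, say to $0$. Let $J$ be the stabilizer of one component, a finitely generated non-amenable group. The function $g\mapsto\tilde w(go)$ on $\Gamma_e$ has square-summable differences, and it vanishes at infinity on each coset $gJ$. Applying the second fact on each coset and summing, we find that it is square-summable. Thus $\Phi_eu=0$, and $u=0$ by (1).

(4) The form $u-\mathrm{pr}_eu$ lies in $\HH^0_e$, so its restriction to $D_{\vec e}$ lies in $\overline{dC^\infty_c(D_{\vec e})}$. This restriction is also harmonic, hence zero.
\end{proof}

We assemble these spaces into finitely generated Hilbert $\NN(\Gamma)$-modules
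$$\cS_V=\bigoplus_v\cS_v,\qquad\cS_E=\bigoplus_e\cS_e,\qquad\vec\cS=\bigoplus_{\vec e}\cS_e=\cS_E\oplus\cS_E,\qquad\BB=\bigoplus_{\vec e}\BB_{\vec e}.$$
The word ``diagonal'' and the map $E$ keep their meaning on the last three. Let $\iota$ be the involution of $\vec\cS$ that reverses orientations, and let $j=\bigoplus j_{\vec e}\colon\vec\cS\to\BB$. Define $P=(P_-,P_+)\colon\cS_V\to\vec\cS$ by $(P_\pm u)_e=\mathrm{pr}_e(u_{e_\pm})$. Thus $(Pu)_{\vec e}=\mathrm{pr}_e(u_v)$, where $\vec e$ leaves $v$. The adjoint $P^*$ is an isometric inclusion on each summand, so $P$ is square-integrable. By Lemma \ref{lem model}(2), the sums $\Phi_V,\Phi_E$ of the $\Phi_\nu$ satisfy
\begin{equation}\label{eq intertwine}
R_\pm\Phi_V=\Phi_EP_\pm.
\end{equation}
From \eqref{eq partition} and Lemma \ref{lem model}(4) we get
\begin{equation}\label{eq stoch}
jP\text{ is an isometry},\qquad j^*j+\iota j^*j\iota=1,\qquad E(PP^*)=1.
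\end{equation}

Say that $\vec e\,'$ \emph{follows} $\vec e$ if it starts where $\vec e$ ends and is not $-\vec e$. The corresponding domains $D_{\vec e\,'}$ partition $D_{\vec e}$ up to a null set. Let $\Psi$ be the operator on $\BB$ which restricts a form on $D_{\vec e}$ to these smaller domains. It is isometric on each summand, hence square-integrable. By induction $\Psi^k$ is square-integrable too, and it is the restriction to the domains $k$ steps further on. Comparing blocks and using Lemma \ref{lem model}(4) gives
\begin{equation}\label{eq Psi}
\Psi j=j(PP^*-1)\iota.
\end{equation}

\subsection{Proof of Proposition \ref{prop irred}}

Suppose that $\tr q_i$ tends to a point of $(0,h)$ along a subsequence. Over the ultraproduct $\mathcal M$ we get projections $p,q$ with $(1-q)R_\pm p=0$ and $\tr p\geqslant\tr q\in(0,h)$. A matrix over $\mathcal M$ is called diagonal if it is represented by diagonal matrices. By Lemma \ref{lem sep} for $H=\Gamma_e$, the identity $\tr(DY)=\tr(D\,E(Y))$ holds for $D$ diagonal over $\mathcal M$ and $Y$ a matrix over $\C[\Gamma]$. By continuity it holds for all integrable $Y$ over $\Gamma$.

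\smallskip\noindent\emph{Step 1: an invariant subspace for $\Psi$.}
Replace $p$ and $q$ by the range projections of $\Phi_V^{-1}p$ and $\Phi_E^{-1}q$. The traces do not change and $q$ remains real and diagonal. With $\vec q=q\oplus q$, formula \eqref{eq intertwine} gives $Pp=\vec qPp$. By \eqref{eq stoch},
$$\tr p=\|jPp\|_2^2=\|j\vec qPp\|_2^2\leqslant\|j\vec qP\|_2^2=\tr(\vec q\,j^*j\,\vec q\,PP^*)=\tr(j^*j\,\vec q)=\tr q.$$
So equality holds, and $j\vec qP(1-p)=0$. As $j$ is injective, $\vec qP=Pp$. Hence $\vec q$ commutes with $PP^*$, and it also commutes with $\iota$. Let $f$ be the range projection of $j\vec q$. It is real and diagonal, $0<\tr f<\dim\BB$, and \eqref{eq Psi} gives
\begin{equation}\label{eq inv}
(1-f)\Psi^kf=0\qquad\text{for all }k\geqslant1.
\end{equation}

\smallskip\noindent\emph{Step 2: return to $\Gamma$.}
Let a bar denote the conditional expectation from $\mathcal M$ onto $\NN(\Gamma)$. Then $\bar f$ is a real diagonal positive contraction on $\BB$, different from $0$ and $1$. We claim that the blocks of $(1-\bar f)\Psi^k\bar f$ between independent edges vanish.

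Let $e_1,e_2$ be orbit representatives, let $g$ be such that $e_1$ and $ge_2$ are independent, and put $H=\Gamma_{e_1}*g\Gamma_{e_2}g^{-1}$. Fix $g'\in\Gamma$. For large $n$, the equation $g_1g'g_2=g$ has the same solutions $(g_1,g_2)\in\Gamma_{e_1}\times\Gamma_{e_2}$ in $G_n$ as in $\Gamma$. Indeed, this follows from the injectivity in Lemma \ref{lem sep} if $g'g^{-1}\in H$, and from the other half of that lemma if $g'g^{-1}\notin H$. There is at most one solution, since the two factors of $H$ meet trivially. Therefore
$$\tr(f_1g'f_2g^{-1})=\tr(\bar f_1g'\bar f_2g^{-1})$$
whenever $f_1,f_2\in\mathcal M$ are represented by elements supported on the images of $\Gamma_{e_1},\Gamma_{e_2}$. By linearity and continuity, $g'$ may be replaced by any element of $\ell^2(\Gamma)$. Applying this to the entries of \eqref{eq inv} proves the claim.

Choose nonzero real forms $x\in\BB_{\vec e}$ in the range of $\bar f$ and $y\in\BB_{\vec e\,'}$ in the range of $1-\bar f$. The claim says that
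\begin{equation}\label{eq orth}
\int_{D_{\vec e\,'}}\langle g^*x,y\rangle=0
\end{equation}
whenever $g\vec e\,'$ is reached from $\vec e$ by successive followers, and $e,ge'$ are independent.

\smallskip\noindent\emph{Step 3: zooming in.}
Choose a coordinate $z$ with $\infty\in D_{-\vec e\,'}$. Fix a finite point $\xi\in D_{-\vec e\,'}$, a number $\lambda\in\C^*$, and a point $\xi_0\in D_{\vec e}$ where $x\neq0$. Let $\alpha$ be a M\"obius map with $\alpha(0)=\xi_0$, let $\beta(z)=\lambda/(z-\xi)$, and let $\sigma_m(z)=z/m$. The frame flow of $M$ is mixing \cite{Moo}. So there are $\alpha_m\to\alpha$ and $\beta_m\to\beta$ such that $g_m=\alpha_m\sigma_m\beta_m$ belongs to $\Gamma$.

Take small closed discs $O\subset D_{\vec e}$ around $\xi_0$ and $O'\subset D_{-\vec e\,'}$ around $\xi$, disjoint from their other translates under $\Gamma_e$ and $\Gamma_{e'}$ respectively. For large $m$, the map $g_m$ sends the closed complement of $O'$ into the interior of $O$. Then $D_{g_m\vec e\,'}\subset O\subset D_{\vec e}$, and $g_m\vec e\,'$ is reached from $\vec e$ by successive followers. The edges $e$ and $g_me'$ are independent by the combination theorem \cite[VII.C.2]{Mas}, applied to the circle $\partial O$. So \eqref{eq orth} holds for $g_m$.

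On the closure of $D_{\vec e\,'}$, the forms $m\,g_m^*x$ converge uniformly to the pull-back under $\beta$ of the nonzero constant real form $(\alpha^*x)(0)$. Since $\lambda$ and $\xi$ were arbitrary, $y$ is orthogonal to all the forms $d\,\mathrm{Re}(\lambda/(z-\xi))$.

Now $j_{\vec e\,'}^*y$ is the projection onto $\HH$ of $y$ extended by zero. It equals $dw$, where
$$w(\xi)=-\frac1{2\pi}\int_{D_{\vec e\,'}}\langle y,d_z\log|z-\xi|\rangle\qquad\text{for }\xi\in D_{-\vec e\,'}.$$
Differentiating in $\xi$ shows that $dw=0$ on $D_{-\vec e\,'}$. As $j_{-\vec e\,'}$ is injective, $j^*_{\vec e\,'}y=0$. As $j_{\vec e\,'}$ has dense image, $y=0$. This contradiction proves the proposition. \qed

\section{Convergence of the determinants}\label{sec:conv}

\subsection{Resolvents on the tree}

Let $n\leqslant\infty$ and $t,\eta>0$. Put $B_-=R_-$, $B_+=tR_+$, $A=B_--B_+$ and
$$X=(\eta+\tfrac12A^*A)^{-1},\qquad F_{n,\eta}(t)=-\tfrac12\tr\log X,\qquad\theta_{n,\eta}(t)=tF_{n,\eta}'(t),\qquad\delta=\eta\tr X.$$
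Limits as $(n,\eta)\to(\infty,0)$ are joint limits, and \emph{the value $n=\infty$ is allowed} in them. The spectral measures of $A^*A$ converge weakly to a measure with no atom at $0$. So $\delta\to0$ as $(n,\eta)\to(\infty,0)$.

Fix an edge $e$. Let $b_\pm\colon\VV\to\EE_e$ be the $e$-components of $B_\pm$, and let $b=b_--b_+$. The operator $X_0=(X^{-1}-\frac12b^*b)^{-1}$ does not couple the two halves of $\mathcal T_n\setminus e$. Put
$$a_\pm=b_\pm X_0b_\pm^*,\qquad m_\pm=(1+a_\pm)^{-1},\qquad Z=(m_-+m_+)^{-1}\geqslant\tfrac12.$$
As $e$ varies, these define real bounded diagonal operators on $\EE$. For $k\geqslant1$, let $\sH_k$ be the positive invertible operator on $\EE^{k+1}\oplus\VV^k$ whose quadratic form at $(y_0,\ldots,y_k,x_1,\ldots,x_k)$ is
$$\langle m_-y_0,y_0\rangle+\langle m_+y_k,y_k\rangle+\sum_{l=1}^k\Big(\eta\|x_l\|^2+\|y_{l-1}-B_+x_l\|^2+\|y_l-B_-x_l\|^2\Big).$$
We write $\sy_l$ and $\sx_l$ for the coordinate maps.

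\begin{lemma}\label{lem markov}
\begin{enumerate}
\item With $\theta=\theta_{n,\eta}(t)$, we have $0\leqslant\theta\leqslant h$ and
$$\tr(m_-Z)=\theta+\delta/2,\qquad\tr(m_+Z)=h-\theta-\delta/2.$$
\item For all $k$ and $l$, we have $E(\sy_l\sH_k^{-1}\sy_l^*)=Z$ and $\eta\tr(\sx_l\sH_k^{-1}\sx_l^*)=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y=(2+a_-+a_+)^{-1}$. The resolvent identity gives $Xb^*=2X_0b^*Y$. Hence $b_+Xb^*=-2a_+Y$ and $\frac12bXb^*=1-2Y$. It follows that
$$\theta=-\tfrac12\mathrm{Re}\tr(B_+XA^*)=\tr(a_+Y),\qquad\delta=h-\tfrac12\tr(AXA^*)=2\tr Y.$$
We conclude with $Zm_-=(1+a_+)Y$ and $Z(m_-+m_+)=1$.

(2) Consider the form $\sH(x,y)=\eta\|x\|^2+\|y-B_-x\|^2+\|y-B_+x\|^2$ on $\VV\oplus\EE$. Its variables sit on the vertices and edges of $\mathcal T_n$, and only incident ones interact. The compression of $\sH^{-1}$ to a set of variables is the inverse of the form obtained by minimizing over the others. Minimizing over $y$ gives $X^{-1}$. Minimizing the terms on the $e_\pm$ side of an edge $e$, with $y_e$ fixed, gives $\langle m_\pm y_e,y_e\rangle$. In particular the diagonal block of $\sH^{-1}$ at $e$ is $Z$.

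Now $\sH_k$ is a direct sum over subtrees. Each subtree is a component of the part of $\mathcal T_n$ spanned by $k$ consecutive heights, together with the edges adjacent to it. On each of them, $\sH_k$ is the result of minimizing $\sH$ over all outside variables. So $\sH_k^{-1}$ and $\sH^{-1}$ have the same diagonal blocks.
\end{proof}

\subsection{The operator $Z$ has a single scale}\label{sec:scale}

\begin{proposition}\label{prop flat}
Let $t,\epsilon>0$. There is $K$ such that, for all $(n,\eta)$ close enough to $(\infty,0)$, some interval $[\kappa/K,K\kappa]$ has mass at least $h-\epsilon$ for the spectral measure of $Z$. The number $\kappa$ may depend on $(n,\eta)$.
\end{proposition}

\begin{proof}
Otherwise there are $(n_i,\eta_i)\to(\infty,0)$ such that the conclusion fails at $(n_i,\eta_i)$ with $K=i$. Let $\lambda_i\geqslant\frac12$ be the least number such that $[0,\lambda_i]$ has mass at least $\epsilon/2$. Then $(i^2\lambda_i,\infty)$ has mass at least $\epsilon/2$. Cut $(\lambda_i,i^2\lambda_i]$ into about $\sqrt{\log i}$ intervals of equal logarithmic length and keep the lightest. Omitting the index $i$, we obtain $\kappa\to\infty$ and $K\to\infty$ such that the real diagonal projections
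$$q=\mathbf 1_{(K\kappa,\infty)}(Z),\qquad q_0=\mathbf 1_{[0,\kappa/K)}(Z)$$
satisfy $\tr(1-q-q_0)\to0$ and $\epsilon/2\leqslant\tr q\leqslant h-\epsilon/2$. Let $\hat p=\mathbf 1_{(\kappa,\infty)}(\sH_1^{-1})$.

We first bound $\tr\hat p$ from below. For $l=0,1$ let $Z_l=E(\sy_l\sH_1^{-1}\hat p\,\sy_l^*)\geqslant0$. By Lemma \ref{lem markov}(2) we have $0\leqslant Z-Z_l\leqslant\kappa$. So $Y_l=1-Z^{-1/2}Z_lZ^{-1/2}$ is a positive contraction with $\|qY_lq\|\leqslant1/K$. This gives $\|Y_lq\|\leqslant K^{-1/2}$, and hence $1-Y_l\geqslant q-2K^{-1/2}$. The positive operators $Z^{1/2}m_\pm Z^{1/2}$ add up to $1$, so
$$\tr\hat p=\tr(\sH_1\cdot\sH_1^{-1}\hat p)\geqslant\tr(m_-Z_0)+\tr(m_+Z_1)\geqslant\tr q-2hK^{-1/2}.$$

Next, $\hat p\leqslant\sH_1^{-1}/\kappa$ gives $\|q_0\sy_l\hat p\|_2^2\leqslant\tr(q_0Z)/\kappa\leqslant h/K$. Therefore $\|(1-q)\sy_l\hat p\|_2\to0$.

Finally, $\sH_1\leqslant1/\kappa$ on the range of $\hat p$. So $(\sy_0-B_+\sx_1)\hat p$ and $(\sy_1-B_-\sx_1)\hat p$ tend to $0$ in norm. In particular $\sx_1$ is eventually bounded below on this range, uniformly in $i$. Let $p$ be the projection onto the image of $\sx_1\hat p$. Then $\tr p=\tr\hat p$ and $\|(1-q)R_\pm p\|_2\to0$. This contradicts Proposition \ref{prop irred}.
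\end{proof}

\subsection{The logarithmic derivatives}\label{sec:deriv}

Let $\mathcal W_k(t)\subset\EE^{k+1}\oplus\VV^k$ be the space of solutions of
$$y_{l-1}=tR_+x_l,\qquad y_l=R_-x_l\qquad(1\leqslant l\leqslant k).$$

\begin{lemma}\label{lem slab}
Assume that $[\kappa/K,K\kappa]$ has mass at least $h-\epsilon$ for $Z$. If $\|y_k\|\leqslant\rho\|y_0\|$ on a closed submodule $W\subset\mathcal W_k(t)$, then
$$\dim W\leqslant\tr(m_-Z)+2\epsilon+hK^2\rho^2+k\delta.$$
If instead $\|y_0\|\leqslant\rho\|y_k\|$ on $W$, the same holds with $m_+$ in place of $m_-$.
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_{[\kappa/K,K\kappa]}(Z)$. Let $W'\subset W$ be the submodule on which $y_0$ and $y_k$ lie in the range of $f$. Its codimension is at most $2\epsilon$. Let $Y$ be the inverse of the compression of $\sH_k$ to $W'$, extended by zero. Then $Y\leqslant\sH_k^{-1}$, and
$$\dim W'=\tr(\sH_kY)=\tr(m_-\sy_0Y\sy_0^*)+\tr(m_+\sy_kY\sy_k^*)+\eta\sum_l\tr(\sx_lY\sx_l^*).$$
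By Lemma \ref{lem markov}(2), the first term is at most $\tr(m_-Z)$ and the last is at most $k\delta$. Since $m_+\leqslant Z^{-1}$, on $W'$ we have $\langle m_+y_k,y_k\rangle\leqslant(K/\kappa)\rho^2\|fy_0\|^2$. So the middle term is at most $(K/\kappa)\rho^2\tr(fZ)\leqslant hK^2\rho^2$. The other case is symmetric.
\end{proof}

Let $\underline\theta(t)$ and $\overline\theta(t)$ be the lower and upper limits of $\theta_{n,\eta}(t)$ as $(n,\eta)\to(\infty,0)$.

\begin{proposition}\label{prop mono}
If $0<t'<t$, then $\overline\theta(t')\leqslant\underline\theta(t)$.
\end{proposition}

\begin{proof}
Consider the operator $(x_l)\mapsto(R_-x_l-R_+x_{l+1})$ with $l\in\Z/k$. It is equivalent to the sum of the $R_--\zeta R_+$ over $\zeta^k=1$, so it is injective with dense image by Lemma \ref{lem det}. The space $\mathcal W_k(1)$ is isomorphic to the kernel of its first $k-1$ rows. Hence $\dim\mathcal W_k(1)=h$ for all $n\leqslant\infty$, and the projections onto $\mathcal W_k(1)$ converge. Moreover, an element of $\mathcal W_k(1)$ with $y_0=y_k=0$ is killed by the last row too, so it is zero.

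Fix $t'<s'<s<t$. Let $\Theta_s$ be the self-adjoint operator on $\mathcal W_k(1)$ with quadratic form $\|y_0\|^2-s^{-2k}\|y_k\|^2$. Let $W^+_n$ be the spectral subspace where $\Theta_s>0$, and $W_n^-$ the one where $\Theta_{s'}<0$. The form $\Theta_{s'}$ is strictly negative on the nonzero vectors of $(W_\infty^+)^\perp$. Therefore
$$\dim W_\infty^++\dim W_\infty^-\geqslant h.$$
Weak convergence of spectral measures gives $\liminf\dim W_n^\pm\geqslant\dim W_\infty^\pm$.

Multiplying $x_l$ and $y_l$ by $t^{-l}$ maps $W_n^+$ onto a submodule of $\mathcal W_k(t)$ on which $\|y_k\|\leqslant(s/t)^k\|y_0\|$. Likewise $W_n^-$ is isomorphic to a submodule of $\mathcal W_k(t')$ on which $\|y_0\|\leqslant(t'/s')^k\|y_k\|$. Given $\epsilon$, choose $K$ as in Proposition \ref{prop flat} for both $t$ and $t'$. It does not depend on $k$. Lemmas \ref{lem slab} and \ref{lem markov}(1) now give
\begin{align*}
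\dim W_\infty^+&\leqslant\underline\theta(t)+2\epsilon+hK^2(s/t)^{2k},\\
\dim W_\infty^-&\leqslant h-\overline\theta(t')+2\epsilon+hK^2(t'/s')^{2k}.
\end{align*}
Add these inequalities, then let $k\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm hyp}]
By Proposition \ref{prop mono}, the open intervals $(\underline\theta(t),\overline\theta(t))$ are pairwise disjoint. So $\underline\theta=\overline\theta$ outside a countable set. Since $0\leqslant\theta_{n,\eta}\leqslant h$, dominated convergence gives
$$F_{n,\eta}(t)-F_{n,\eta}(1)\longrightarrow I(t):=\int_1^t\underline\theta(s)\frac{ds}s\qquad\text{as }(n,\eta)\to(\infty,0),$$
uniformly on compact sets. For fixed $n\leqslant\infty$, monotone convergence and Lemma \ref{lem det} give
$$\lim_{\eta\to0}\big(F_{n,\eta}(t)-F_{n,\eta}(1)\big)=\log\frac{T^{(2)}(M,\phi,Q_n)(t)}{T^{(2)}(M,\phi,Q_n)(1)}.$$
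So the right-hand side equals $I(t)$ for $n=\infty$, and it tends to $I(t)$ uniformly on compact sets as $n\to\infty$. The denominators converge by (T2), which completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Proof of the Main Theorem}\label{sec:jsj}

Cut $M$ along its JSJ tori. On each hyperbolic piece containing some $T_i$, choose a surface $\Sigma$ as in Section \ref{sec:cut}. Let $c_i$ be the accidental slope if there is one, and any slope otherwise. For large $n$ the filled piece is hyperbolic, and representatives of its torsion converge by Theorem \ref{thm hyp}. If $\phi$ vanishes on the whole piece, we take any $c_i$ and use (T2) instead.

On a Seifert piece containing $T_i$, let $c_i$ be the slope of the fibre. This piece also has a JSJ torus in its boundary and is not a thickened torus, so its base orbifold has negative Euler characteristic. The filling creates a cone point of order $\Delta(r_{n,i},c_i)$. For large $n$ the Euler characteristic stays negative, and the remaining boundary stays incompressible. Since $\phi$ kills the fibre, the torsion of the piece is $\dot=\,1$ before and after filling \cite{Her}.

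Thus, for large $n$, the JSJ tori of $M$ are incompressible in $M_n$. Full torsions are multiplicative along incompressible tori \cite[Theorem 5.5]{DFL}, and the Main Theorem follows. \qed

\subsection{Twist knots and the Whitehead link}

Let $L=L_1\cup L_2$ be the Whitehead link. The twist knot $K_n$ is obtained by $1/n$-surgery on $L_2$. Let $Q_n\colon G_L\to G_{K_n}$ be the quotient map, and $\Delta^{(2)}_{K_n}(t)\deq\max(1,t)\,T^{(2)}_{K_n,1}(t)$ the $L^2$-Alexander invariant.

\begin{theorem}\label{thm twist}
As $|n|\to\infty$, we have $T^{(2)}_{L,(1,0)}(Q_n)(t)\to T^{(2)}_{L,(1,0)}(t)$ uniformly on compact subsets of $\R_{>0}$. Hence suitable representatives of $\Delta^{(2)}_{K_n}(t)$ converge to $\max(1,t)\,T^{(2)}_{L,(1,0)}(t)$.
\end{theorem}

\begin{proof}
The link $L$ is hyperbolic, and $\phi=(1,0)$ vanishes on the torus around $L_2$ because the linking number is zero. The component $L_1$ bounds a disc that meets $L_2$ in two points of opposite signs. Tubing it along an arc of $L_2$ gives a once-punctured torus $\Sigma$ dual to $\phi$ and disjoint from $L_2$. It is incompressible, since a compression would produce an essential disc. It contains a curve parallel to the meridian of $L_2$. By Lemma \ref{lem one slope}, this meridian is the only accidental slope. Its intersection number with the slope $1/n$ is $|n|$, so Theorem \ref{thm hyp} applies.
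\end{proof}

Our proof does not cover slopes at bounded distance from an accidental slope. Integral surgeries on $L_2$ are an example: there $\Sigma$ becomes a fibre and Lemma \ref{lem sep} fails.

\begin{question}\label{question}
Does Theorem \ref{thm hyp} hold for all sequences of slopes that leave every finite set?
\end{question}

\end{document}
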